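\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm}{Theorem}
\newtheorem{mydef}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{claim}[prop]{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem*{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cs}{C^{(s)}}

\begin{document}

\title{Optimal no-signaling monogamies for XOR games and general unique games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramanathan and Horodecki showed that Alice cannot violate an XOR Bell inequality, on average, with $C+1$ Bobs, where $C$ is the contradiction number. They left the case of general unique games open. We prove monogamy relations for all unique games, with any input distribution and any number $K\ge2$ of Bobs. With $C+1$ Bobs, the average no-signaling losing probability is at least half the classical one. Under the strong form of the contradiction number, the factor two improves to the integrality gap of multiway cut, which is $1$ for two outcomes and $12/11$ for three. Both constants are optimal, and additional Bobs do not improve them. With fewer Bobs the factor is $O(1+\log\lceil C/(K-1)\rceil)$, which has the optimal order for every fixed $K$. For XOR games we replace $C+1$ by a number that is never larger and can be arbitrarily smaller, and we characterize the games for which two Bobs suffice under every input distribution.
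\end{abstract}
\maketitle

{\it Introduction.}
Correlations that violate a Bell inequality cannot be shared freely, even in theories restricted only by the no-signaling principle \cite{MAG,Toner}. This monogamy limits what an eavesdropper can learn about the outcomes of a Bell test, and it underlies protocols for key distribution and randomness amplification \cite{BHK,CR}. A basic problem is to determine how the violation must decrease when Alice runs the same test with several Bobs.

For any bipartite inequality, the average violation disappears once there are as many Bobs as Bob has settings \cite{TDS,PB}. Ramanathan and Horodecki \cite{RH} showed that, for XOR games and some unique games, only the settings responsible for a contradiction with local realism need to be counted. Tight relations are known for chained inequalities \cite{ADPTA,Aug}, and quantum monogamy on networks of players is studied in \cite{CMR}. To our knowledge, the question in \cite{RH} about general unique games has remained open.

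Here we strengthen the XOR relation of \cite{RH} and extend it to every unique game with the best possible constants. The optimality of these constants answers the open question in the negative for three or more outcomes. We view a box shared with many Bobs as a solution of a Sherali--Adams relaxation \cite{SA}, and round it to a classical strategy. The proofs are in the Supplemental Material.

{\it Monogamy relations from no-signaling constraints.}
In a unique game, Alice and Bob receive settings $x,y$ with probability $\mu(x,y)$ and return outcomes $a,b\in\mathbb Z_d$. They win if $b=\sigma_{xy}(a)$, where $\sigma_{xy}$ is a permutation. The winning probability $\mathcal B_{AB}$ has classical maximum $R_L$ and no-signaling maximum $1$. The game graph $G$ has the settings as vertices and an edge $e=(x,y)$ whenever $\mu_e=\mu(x,y)>0$.

Let Alice and $K$ Bobs share a no-signaling box $P(a,b^1,\dots,b^K|x,y^1,\dots,y^K)$. This means that the marginal of any group of parties is independent of the inputs of the others. The average loss of the box is
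\[
\eps=1-\frac1K\sum_{i=1}^K\mathcal B_{AB^i}.
\]
We study relations of the form $\eps\ge(1-R_L)/\Gamma$, that is,
\begin{equation}\label{mono}
\sum_{i=1}^K\mathcal B_{AB^i}\le K\Big(1-\frac{1-R_L}{\Gamma}\Big).
\end{equation}
For $\Gamma=1$ this is the strong monogamy relation $\sum_i\mathcal B_{AB^i}\le KR_L$.

\begin{mydef}[Contradiction numbers \cite{RH}]
The contradiction number $C$ is the least size of a set $S$ of Bob's settings such that a deterministic strategy wins every edge of $G-S$. The strong contradiction number $\Cs$ is the least size of $S$ such that, for every $x$ and $a$, some strategy of this kind answers $a$ on $x$.
\end{mydef}

We assume $R_L<1$, so that $1\le C\le\Cs$. For $d=2$ the two numbers agree, since all outcomes may be flipped at once.

\begin{thm}[RH14]
Eq.~\eqref{mono} holds with $\Gamma=1$ for every XOR game when $K=C+1$. It holds with $\Gamma=1$ and $K=\Cs+1$ for unique games in which $\mu$ is a product distribution or Alice has two settings.
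\end{thm}

For the remaining unique games, \cite{RH} proves only that $\eps>0$ when there are two Bobs.

{\it Monogamy of XOR games.}
For $d=2$ we write the outcomes as $\pm1$ and the winning condition on $e$ as $ab=s_e$. This makes $G$ a signed graph. A cycle is {\em frustrated} if the product of its signs is $-1$. A minor is obtained by deleting edges or vertices, reversing all signs at a vertex, and contracting positive edges. The {\em odd $K_5$} is the complete graph on five vertices with all signs negative.

\begin{mydef}[Merging number]
For a set $S$ of Bob's settings and $c\in\{\pm1\}^S$, form $G_{S,c}$ as follows. Multiply the signs at each $y\in S$ by $c_y$, and merge $S$ into one vertex, keeping parallel edges. For empty $S$ this is $G$ itself. The merging number $\kappa$ is the least size of $S$ for which no $G_{S,c}$ has an odd-$K_5$ minor.
\end{mydef}

\begin{prop}\label{xor}
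(a) Every XOR game satisfies Eq.~\eqref{mono} with $\Gamma=1$ whenever $K\ge\kappa+2$. One always has $\kappa+2\le C+1$. Moreover, $\kappa=0$ if $G$ is planar, or if all frustrated cycles can be destroyed by removing two settings, which may belong to either party.

(b) For a given signed graph $G$, the relation $\mathcal B_{AB^1}+\mathcal B_{AB^2}\le2R_L$ holds for every distribution $\mu$ on its edges if and only if $G$ has no odd-$K_5$ minor.
\end{prop}

Thus the strongest form of monogamy, which \cite{RH} obtains for $C=1$, also holds for $C=2$ and whenever one party has at most three settings. The saving can be arbitrarily large.

\begin{example}
Let $G$ be the $m\times m$ square grid, with its two colour classes assigned to Alice and Bob. Make the vertical edges of every second column negative and all other edges positive. Every square is frustrated, and each setting lies on at most four squares, so $C\ge(m-1)^2/4$. Nevertheless, two Bobs suffice for every $\mu$.
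\end{example}

The graph-theoretic input to Proposition~\ref{xor} is Guenin's theorem \cite{Guenin}, whose two-vertex case goes back to Barahona \cite{Barahona}. Weller \cite{Weller} made a related use of it for relaxations of graphical models.

{\it Unique games.}
Write $\Delta(p,q)=\frac12\sum_i|p(i)-q(i)|$ for the distance between two distributions on $\mathbb Z_d$, and $\delta_k$ for the point mass at $k$. A multiway cut instance is a graph with edge weights $w_{uv}\ge0$ and terminals $t_0,\dots,t_{d-1}$. Among labelings of the vertices by $\mathbb Z_d$ that give $t_k$ the label $k$, let $\mathrm{OPT}$ be the least weight of edges whose ends are labeled differently. The relaxation of C\u{a}linescu, Karloff and Rabani \cite{CKR} is
\[
\mathrm{LP}=\min\sum_{uv}w_{uv}\Delta(p_u,p_v),
\]
taken over distributions $p_v$ with $p_{t_k}=\delta_k$. Its integrality gap $\alpha_d$ is the least constant such that $\mathrm{OPT}\le\alpha_d\,\mathrm{LP}$ for every instance.

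It is known that $\alpha_2=1$, that $\alpha_3=12/11$ \cite{KKSTY,CCT}, and that \cite{FK,CKR}
\[
\frac{8}{7+1/(d-1)}\le\alpha_d\le\frac32-\frac1d\qquad(d\ge3).
\]
Recent work places $\sup_d\alpha_d$ between $1.2325$ \cite{CM} and $1.2787$ \cite{BHPZ}. Our main result is the following.

\begin{prop}\label{unique}
Every unique game, with any input distribution and any numbers of settings and outcomes, satisfies Eq.~\eqref{mono} in every no-signaling theory with
\begin{align*}
\text{(a)}\quad&\Gamma=\alpha_d&&\text{if }K\ge\Cs+1,\\
\text{(b)}\quad&\Gamma=2&&\text{if }K\ge C+1,\\
\text{(c)}\quad&\Gamma=8+4\ln\Big\lceil\frac{C}{K-1}\Big\rceil&&\text{if }K\ge2.
\end{align*}
\end{prop}

The XOR theorem of \cite{RH} is the case $d=2$ of part (a). Part (b) also dispenses with the strong contradiction number. Part (c) covers the range $2\le K\le C$, and is independent of $d$. For instance, with only two Bobs every unique game obeys
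\[
\mathcal B_{AB^1}+\mathcal B_{AB^2}\le2-\frac{1-R_L}{4+2\ln C}.
\]

Conditioning on the outcomes of spare Bobs is a standard step \cite{RH,BH}. Our rounding at thresholds above one half is in the spirit of half-integral relaxations of unique games \cite{IWY}. Part (c) adapts the random-order partitions of \cite{CKR2}. Its closest analogues are the $O(\log n)$ rounding of unique games on $n$ vertices \cite{GT} and the local--global trade-off for metrics \cite{CMM2}.

{\it Discussion.}
One might hope to reach $\Gamma=1$ in Proposition~\ref{unique}, perhaps by adding more Bobs, or to lower $C+1$ for all XOR games. The next statement shows that this is impossible.

\begin{claim}\label{sharp}
(a) For all $d\ge3$, $K\ge1$ and $1\le\Gamma<\alpha_d$, Eq.~\eqref{mono} fails for some unique game with $d$ outcomes and $\Cs=1$.

(b) For all $d\ge3$, $K\ge1$ and $1\le\Gamma<2$, it fails for some unique game with $d$ outcomes and $C=1$.

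(c) For every $K\ge2$ there is $\gamma_K>0$ such that, for all large $n$, it fails with $\Gamma=\gamma_K\ln n$ for some XOR game with $C\le n$.

(d) For every positive integer $C\ne2$, it fails with $\Gamma=1$ and $K=C$ for some XOR game with contradiction number $C$.
\end{claim}

Since $\alpha_d>1$ for $d\ge3$, part (a) settles the question of \cite{RH}. Strong monogamy fails for general unique games, and no number of Bobs that depends only on $d$ and $\Cs$ restores it. Part (d) and Proposition~\ref{xor} determine how many Bobs are needed to make all XOR games with contradiction number $C$ strongly monogamous. The answer is $C+1$, except that two suffice for $C=2$.

Parts (a)--(c) follow the method of building Sherali--Adams solutions on graphs of large girth \cite{VK,CMM,GhT}. We give a self-contained version that preserves the contradiction number in (a) and (b).

{\it Conclusions.}
For arbitrary unique games, the contradiction numbers bound the no-signaling loss in terms of the classical loss, with optimal factors $2$ and $\alpha_d$. With a fixed number of Bobs, the optimal factor grows as $\log C$. For XOR games, strong monogamy with two Bobs is governed by a single excluded minor. We have not determined the optimal factor when $K$ grows with $C$ but stays below it. It also remains to find how much the factors improve for quantum boxes.

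{\bf Supplemental Material.}
We prove the three statements in the order of the main text. Averaging a box over permutations of the Bobs preserves $\eps$, so we take it to be symmetric. Every Bob then loses an edge $e$ with the same probability $\eps_e$, and $\eps=\sum_e\mu_e\eps_e$. Discarding some Bobs does not change these numbers. For a distribution $p$, we write $\sigma p$ for its image under the permutation $\sigma$.

\begin{lemma}\label{cond}
Let $T$ be a set of at most $K-1$ of Bob's settings. There are a random $c\in\mathbb Z_d^T$ and distributions $p_v^c$, one for each setting $v$, such that $p_y^c=\delta_{c_y}$ for $y\in T$ and, for every edge $e=(x,y)$,
\[
\mathbb E_c\,\Delta_e^c\le\eps_e,\qquad\text{where }\Delta_e^c=\Delta(\sigma_ep_x^c,p_y^c).
\]
\end{lemma}
\begin{proof}
Let the last $|T|$ Bobs measure the settings in $T$, one each, and call their outcomes $c$. Conditioned on $c$, Alice and the first Bob share a no-signaling box. Its marginals define $p_x^c$, and $p_y^c$ for $y\notin T$.

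If $y\notin T$, the conditional law of $(\sigma_e(a),b^1)$ is a coupling of $\sigma_ep_x^c$ and $p_y^c$. If $y\in T$, the same holds with $b^1$ replaced by $c_y$. In either case $\Delta_e^c$ is at most the conditional probability that Alice and the relevant Bob lose $e$. Averaging over $c$ gives the bound.
\end{proof}

\textbf{Proposition 1.}
\textit{XOR games are strongly monogamous with $\kappa+2\le C+1$ Bobs, and $\kappa=0$ in the cases listed in the main text. Two Bobs suffice for every $\mu$ exactly when $G$ has no odd-$K_5$ minor.}

We allow parallel edges, which does not affect Lemma~\ref{cond}. Define
\[
Z(G)=\Big\{z\ge0:\ \sum_{e\in\gamma}z_e\ge1\ \text{for all frustrated cycles }\gamma\Big\}.
\]

\begin{lemma}\label{two}
With two Bobs, the least possible $\eps$ equals $\min_{z\in Z(G)}\sum_e\mu_ez_e$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a frustrated cycle through Bob's setting $y_0$, and apply Lemma~\ref{cond} with $T=\{y_0\}$. Transport around $\gamma$ takes the point mass $p^c_{y_0}$ to the opposite point mass. The triangle inequality gives $\sum_{e\in\gamma}\Delta_e^c\ge1$. Hence $(\eps_e)\in Z(G)$.

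Conversely, let $z\in Z(G)$. Form a graph with two vertices $\pm v$ for each setting $v$. For each $e=(x,y)$, join $x$ to $s_ey$ and $-x$ to $-s_ey$ by edges of length $z_e$. Let $D$ be the path distance. A path from $u$ to $-u$ projects to a closed walk of negative sign, which contains a frustrated cycle. Thus $D(u,-u)\ge1$. With $t_+=\max(t,0)$, put
\[
F(u,v)=(1-2D(u,v))_+-(1-2D(u,-v))_+.
\]
At most one of the two terms is nonzero. The function $F$ is symmetric, odd in each argument, and satisfies $|F|\le1$ and $F(u,u)=1$. Furthermore,
\begin{equation}\label{lip}
|F(u,v)-F(u,w)|\le2D(v,w).
\end{equation}
This is immediate unless the two values have strictly opposite signs. If $F(u,v)>0>F(u,w)$, it follows from $D(u,v)+D(v,w)+D(w,-u)\ge1$.

Next we show that, for all $u,v,w$,
\[
1+F(u,v)+F(v,w)+F(w,u)\ge0.
\]
We may assume that two terms are negative, say $F(u,v)$ and $F(v,w)$. Then $2D(w,-v)=1+F(v,w)$, and Eq.~\eqref{lip} gives $F(u,w)\ge-F(u,v)-1-F(v,w)$, as required.

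It follows that
\begin{multline*}
P(a,b,b'|x,y,y')=\tfrac18\big[1+abF(x,y)\\+ab'F(x,y')+bb'F(y,y')\big]
\end{multline*}
is nonnegative. Summing over any party's outcome removes the dependence on that party's input, so $P$ is a no-signaling box. By Eq.~\eqref{lip}, its loss on $e$ is $\frac12[1-F(x,s_ey)]\le z_e$.
\end{proof}

\begin{proof}[Proof of Proposition 1]
Guenin's theorem \cite{Guenin} states that all vertices of $Z(G)$ are integral if and only if $G$ has no odd-$K_5$ minor. A set of edges can be won simultaneously exactly when it contains no frustrated cycle. So the minimum of $\sum_e\mu_ez_e$ over integral points of $Z(G)$ is $1-R_L$.

If there is no odd-$K_5$ minor, Lemma~\ref{two} now gives $\eps\ge1-R_L$. Otherwise $Z(G)$ has a fractional vertex. This vertex is the unique minimizer for some strictly positive $\mu$, and Lemma~\ref{two} gives a box with $\eps<1-R_L$. This proves (b).

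For (a), let $S$ attain $\kappa$. Let $\kappa$ Bobs measure its settings, with outcomes $c$. Conditioned on $c$, Alice and two other Bobs share a no-signaling box. Give these Bobs a new setting, representing the merged vertex, on which they always output $+1$. They now play the game on $G_{S,c}$, with a loss $\eps^c$ satisfying $\mathbb E_c\,\eps^c=\eps$. By the previous paragraph, some deterministic strategy for $G_{S,c}$ has loss at most $\eps^c$. Multiplying its outcome at the merged vertex by $c_y$, for each $y\in S$, gives a strategy for $G$ with the same loss. Hence $1-R_L\le\eps^c$ for every $c$, and $1-R_L\le\eps$.

It remains to bound $\kappa$. Planar graphs have no $K_5$ minor. The property that at most two vertices meet all frustrated cycles passes to minors. The odd $K_5$ lacks this property, since deleting two vertices leaves a frustrated triangle. This gives the stated cases of $\kappa=0$. Finally, take $C$ settings of Bob that meet all frustrated cycles, and let $S$ consist of all but one of them. In each $G_{S,c}$, the merged vertex and the remaining setting meet all frustrated cycles. Thus $\kappa\le C-1$.
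\end{proof}

\textbf{Proposition 2.}
\textit{Every unique game satisfies $1-R_L\le\Gamma\eps$, with $\Gamma=\alpha_d$ for $K\ge\Cs+1$, with $\Gamma=2$ for $K\ge C+1$, and with $\Gamma=8+4\ln\lceil C/(K-1)\rceil$ for $K\ge2$.}

\begin{proof}[Proof of (a)]
Let $S$ attain $\Cs$. In each component of $G-S$ that has an edge, choose a setting $x_0$ of Alice. For each $i\in\mathbb Z_d$, take a strategy $f^i$ that wins $G-S$ and answers $i$ on $x_0$. Since the constraints are permutations, $i\mapsto f^i(v)$ is a bijection at each vertex $v$ of the component. Rename the outcome $f^i(v)$ as $i$. Every constraint of $G-S$ is now the identity.

Apply Lemma~\ref{cond} with $T=S$, and fix $c$. Build a multiway cut instance from $G-S$, with weights $\mu_e$, by adding $d$ terminals. For every edge $e=(x,y)$ with $y\in S$, join $x$ with weight $\mu_e$ to the terminal with index $\sigma_e^{-1}(c_y)$.

A labeling of this instance is a deterministic strategy that answers $c_y$ on each $y\in S$, and the weight it cuts is the loss of that strategy. The distributions $p_v^c$ are a feasible solution of the relaxation, of cost $\sum_e\mu_e\Delta_e^c$. Therefore
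\[
1-R_L\le\mathrm{OPT}\le\alpha_d\sum_e\mu_e\Delta_e^c.
\]
Averaging over $c$ proves (a).
\end{proof}

For (b) and (c) we use partial strategies, which assign outcomes to only some settings. A partial strategy {\em splits} an edge if it assigns exactly one end, or if it assigns both ends and loses the edge.

\begin{lemma}\label{partial}
For every set $T$ of at most $K-1$ of Bob's settings, there is a random partial strategy that always assigns all of $T$ and splits each edge $e$ with probability at most $2\eps_e$.
\end{lemma}
\begin{proof}
Draw $c$ as in Lemma~\ref{cond}, and independently draw $\theta$ uniformly from $[\frac12,1)$. Assign $i$ to $v$ if $p_v^c(i)>\theta$. There is at most one such $i$, and there is always one for $v\in T$.

Fix $c$ and $e=(x,y)$. Call the distributions $\sigma_ep_x^c$ and $p_y^c$, in some order, $p$ and $q$, so that the largest entry of either is $p(i)$. If $\theta\ge p(i)$, neither end is assigned. If $\theta<q(i)$, both ends are assigned and the edge is won. A split therefore has probability at most $2[p(i)-q(i)]\le2\Delta_e^c$. Now average over $c$.
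\end{proof}

\begin{proof}[Proof of (b)]
Let $S$ attain $C$, and let $f_0$ be a strategy that wins $G-S$. Apply Lemma~\ref{partial} with $T=S$, and use $f_0$ on the unassigned settings. Consider an edge that is not split. If both ends are assigned, it is won. If neither is assigned, it lies in $G-S$ and is won by $f_0$. The expected loss is thus at most $2\eps$.
\end{proof}

\begin{proof}[Proof of (c)]
Keep $S$ and $f_0$. Partition $S$ into $J=\lceil C/(K-1)\rceil$ blocks of size at most $K-1$. Draw independent partial strategies $f_1,\dots,f_J$ from Lemma~\ref{partial}, one for each block. Let $q_j(v)$ be the probability that $f_j$ assigns $v$.

Independently, choose a uniformly random order of the blocks, and a number $r\in[0,1)$ with density $2r$. Block $j$ {\em offers} the outcome $f_j(v)$ to $v$ if $f_j$ assigns $v$ and $q_j(v)>r$. Each setting takes the first offer it receives, or uses $f_0$ if it receives none. Every setting in $S$ receives an offer from its own block.

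Fix $e=(x,y)$. Let $m_j\le M_j$ be the two numbers $q_j(x),q_j(y)$. Lemma~\ref{partial} implies $M_j-m_j\le2\eps_e$. Index the blocks so that $M_1\ge\dots\ge M_J$, and condition on $r$.

Say that a block {\em touches} $e$ if it makes an offer to either end. These events are independent for different blocks. If $M_j>r$, block $j$ touches $e$ with probability greater than $r$. Otherwise it never does. Let $\rho_j$ be the probability that no block preceding $j$ in the random order touches $e$. That event is independent of $f_j$. At most one block is the first to touch $e$, so
\begin{equation}\label{rho1}
\sum_{j:\,M_j>r}\rho_j\le\frac1r.
\end{equation}
If $M_j>r$, each of the blocks $1,\dots,j-1$ also touches $e$ with probability greater than $r$. Generating the order from independent uniform arrival times in $[0,1]$, we obtain
\begin{equation}\label{rho2}
\rho_j\le\int_0^1(1-rt)^{j-1}dt\le\frac1{rj}.
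\end{equation}

If no block touches $e$, then $y\notin S$ and $f_0$ wins $e$. Otherwise, let $j$ be the first block to touch it. If $m_j>r$ and $f_j$ does not split $e$, both ends take their outcomes from $f_j$ and the edge is won. So $e$ can be lost only if $m_j>r$ and $f_j$ splits $e$, or if $m_j\le r<M_j$. By Eqs.~\eqref{rho1} and \eqref{rho2},
\[
\Pr[e\text{ is lost}\,|\,r]\le\frac{2\eps_e}{r}+\sum_{j:\,m_j\le r<M_j}\frac1{rj}.
\]
Integrating against $2r\,dr$ gives
\[
\Pr[e\text{ is lost}]\le4\eps_e+2\sum_{j=1}^J\frac{M_j-m_j}{j}\le(8+4\ln J)\,\eps_e.
\]
Summing with the weights $\mu_e$ completes the proof.
\end{proof}

\textbf{Claim 3.}
\textit{For $d\ge3$, the factors $\alpha_d$ and $2$ are optimal for every $K$, already when $\Cs=1$ and $C=1$ respectively. For fixed $K$, a factor of order $\ln C$ is necessary. For $C\ne2$, some XOR game with contradiction number $C$ is not strongly monogamous with $C$ Bobs.}

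We first show that a two-party box can be shared at little cost when the game graph has no short cycles.

\begin{lemma}\label{share}
Let $P$ be a two-party no-signaling box with loss $\eps_0$, and let $\Lambda\ge2$ be an integer. Let $G'$ be either $G$, or $G-y_*$ for a setting $y_*$ of Bob whose outcome under $P$ is deterministic. If $G'$ has girth at least $(K+1)^2\Lambda$, there is a no-signaling box with $K$ Bobs and $\eps\le\eps_0+2K/\Lambda$.
\end{lemma}
\begin{proof}
Call a path in $G'$ {\em short} if it has fewer than $\Lambda$ edges. Two vertices are joined by at most one short path. For a set $W$ of at most $K+1$ vertices of $G'$, let $H_W$ consist of $W$ and the short paths between its points. It has fewer than $(K+1)^2\Lambda$ edges, so it is a forest. All its leaves lie in $W$. Cutting it at the points of $W$ and at its branch points therefore divides it into at most $2K$ segments, of lengths $\ell_j$.

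Put $\phi(t)=(1-t/\Lambda)_+^{2K}$, and let $\mathsf T_j$ be the shift $(\mathsf T_jg)(t)=g(t+\ell_j)$. Choose a random set $I$ of {\em intact} segments according to
\[
\Pr[I=A]=\Big[\prod_{j\in A}\mathsf T_j\prod_{j\notin A}(1-\mathsf T_j)\,\phi\Big](0).
\]
These numbers are nonnegative, because $(1-\mathsf T_j)g(t)=-\int_0^{\ell_j}g'(t+u)\,du$ and $(-1)^i\phi^{(i)}\ge0$ for $i\le2K$. They sum to $\phi(0)=1$, and
\begin{equation}\label{intact}
\Pr[I\supseteq A]=\phi\Big(\sum_{j\in A}\ell_j\Big).
\end{equation}

The intact segments and the points of $W$ form a forest. On each of its trees, independently, draw an outcome at a root from the marginal of $P$. Propagate outcomes along the edges using the conditional distributions of $P$. The resulting law does not depend on the root, and its restriction to a subtree is the law of the same process on that subtree. Let $\nu_W$ be the law of the outcomes on $W$.

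We check that the marginal of $\nu_W$ on $U\subseteq W$ is $\nu_U$. By Eq.~\eqref{intact}, a path between points of $U$ can be intact only if it is short. Given which short paths between points of $U$ are intact, the law on $U$ is that of the propagation process on their union. The probability that any specified family of these paths is intact is $\phi$ of the number of edges in their union. By inclusion--exclusion, these probabilities determine the law of the family of intact paths. None of this depends on $W$, which proves consistency.

On inputs $x,y^1,\dots,y^K$, let $W$ be the set of inputs other than $y_*$, and answer with a sample from $\nu_W$. On $y_*$, give the fixed outcome. Consistency makes this a no-signaling box. An edge of $G'$ is intact with probability $\phi(1)\ge1-2K/\Lambda$, and its outcomes then follow $P$. The one-party marginals are those of $P$, so the losses on edges at $y_*$ are unchanged.
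\end{proof}

\begin{lemma}\label{lift}
Consider a unique game with classical loss $\lambda$, and a two-party no-signaling box with loss $\eps_0$ and a deterministic outcome on Bob's setting $y_*$. For all $K$ and $\eta>0$, there is a unique game with classical loss at least $\lambda-\eta$ that admits a box with $K$ Bobs and $\eps\le\eps_0+\eta$. Its settings are $y_*$ and copies of the other original settings, and each of its constraints is a copy of an original constraint.
\end{lemma}
\begin{proof}
Let the original game have $n$ settings. Make $N$ copies of each setting other than $y_*$. Sample $hN$ edges independently, by drawing $(x,y)$ from $\mu$ and then uniformly random copies of $x$ and $y$. Each sampled edge inherits $\sigma_{xy}$, and all samples have equal weight.

A fixed deterministic strategy on the copies induces a randomized strategy for the original game, so its expected loss is at least $\lambda$. By Hoeffding's inequality and a union bound, the probability that some strategy has loss below $\lambda-\eta/3$ is at most
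\[
d^{nN}\exp(-2hN\eta^2/9).
\]
For a large constant $h$, this tends to zero as $N\to\infty$. The given box also plays the new game, by treating each copy as its original. With probability tending to one, its loss is at most $\eps_0+\eta/3$.

Fix $\Lambda\ge\max(2,6K/\eta)$ and put $g=(K+1)^2\Lambda$. Count a repeated edge as a cycle of length two. The expected number of cycles of length $\ell$ avoiding $y_*$ is at most
\[
(nN)^\ell(hN)^\ell N^{-2\ell}=(nh)^\ell.
\]
So, with probability at least one half, the number of such cycles shorter than $g$ is bounded independently of $N$. Choose a sample with all these properties, and delete one edge from each of these cycles. Renormalizing the weights changes all losses by $O(1/N)$. Repeated edges at $y_*$ carry the same permutation and can be combined. For large $N$, Lemma~\ref{share} now gives the required box.
\end{proof}

\begin{proof}[Proof of (a)]
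Take a multiway cut instance with $\mathrm{OPT}>\Gamma\,\mathrm{LP}$, and an optimal relaxed solution $p_v$. An edge between two terminals contributes equally to both values, so we may delete all such edges. Let $w$ be the total weight that remains.

Bob's settings are the nonterminal vertices and $y_*$. Alice's settings are the edges $e$ of the instance. Each end of $e$ gives one constraint, with probability $w_e/2w$. For a nonterminal end $v$, the pair $(e,v)$ requires $a=b$. For an end $t_k$, the pair $(e,y_*)$ requires $a=b+k$.

Shifting all outcomes by a constant preserves these constraints, so a deterministic strategy may be assumed to answer $0$ on $y_*$. Bob's answers then define a labeling, and Alice loses one of the two constraints of every edge it cuts. Hence $\lambda\ge\mathrm{OPT}/2w$.

For the box, Bob answers $0$ on $y_*$ and has marginal $p_v$ on $v$. On $e=\{u,v\}$, with $u$ nonterminal, Alice has marginal $p_u$. Couple the outcomes on each constraint so as to minimize its loss, and use product distributions on all other pairs. The two constraints of $e$ are lost with probabilities $0$ and $\Delta(p_u,p_v)$. Hence $\eps_0=\mathrm{LP}/2w$, and $\lambda>\Gamma\eps_0$.

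Lemma~\ref{lift}, with small $\eta$, gives a game that violates Eq.~\eqref{mono}. After $y_*$ is removed, every constant strategy wins. Thus $\Cs=1$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\tau=(1\,2)$ and $\pi=(1\,2\cdots d-1)$ be permutations of $\mathbb Z_d$. Since $d\ge3$, the only fixed point of $\pi$ is $0$. Consider these nine equally likely constraints:
\begin{align*}
b&=a&&\text{on }(x_1,y_1),\ (x_1,y_2),\ (x_2,y_1),\\
b&=\tau(a)&&\text{on }(x_2,y_2),\\
b&=a&&\text{on }(x_3,y_*),\ (x_4,y_*),\ (x_3,y_3),\\
b&=\pi(a)&&\text{on }(x_4,y_3),\\
b&=a-1&&\text{on }(x_1,y_*).
\end{align*}
To win the third and fourth lines, a deterministic strategy must answer $0$ on $y_*$. The last line then forces the answer $1$ on $x_1$, which makes the first two lines contradictory. Hence $\lambda\ge1/9$.

For the box, answer $0$ on $x_3,x_4,y_3,y_*$. On $x_1,x_2,y_1,y_2$, use the Popescu--Rohrlich box with uniform marginals on $\{1,2\}$ that wins the first two lines. Only the last constraint can be lost, and this happens with probability $1/2$. Hence $\eps_0=1/18$.

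Lemma~\ref{lift} now gives a violation for every $\Gamma<2$. In the resulting game, the all-zero strategy wins every edge not incident to $y_*$, so $C=1$.
\end{proof}

\begin{proof}[Proof of (c)]
For every $g$ there is a $12$-regular graph of girth at least $g$ with $e^{O(g)}$ vertices \cite{ES}. Passing to its bipartite double cover, we may take it to be bipartite. Let it have $N$ vertices and $6N$ edges. Choose independent uniform signs and a uniform $\mu$.

A fixed strategy has loss below $1/4$ with probability at most $e^{-3N/4}$. Since $2^Ne^{-3N/4}<1$, some choice of signs has $1-R_L\ge1/4$. The two-party box with uniform marginals and correlators $s_e$ has zero loss. With $g=(K+1)^2\Lambda$, Lemma~\ref{share} gives $\eps\le2K/\Lambda$. For large $n$, we can take $\Lambda$ of order $K^{-2}\ln n$ while keeping $C\le N\le n$. This proves (c), with $\gamma_K$ of order $K^{-3}$.
\end{proof}

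\begin{proof}[Proof of (d)]
For $C=1$, use the CHSH game. Let $C\ge3$ and $m=C-1$. For $\pm1$ variables $z=(b_1,\dots,b_C,u,v,u',v')$, put $s=\sum_ib_i$ and
\begin{multline*}
Q(z)=uv+(u-v)s+m(uu'+vv')\\+2ms(v'-u')-2s^2.
\end{multline*}
We first show that $Q\le2m^2-1$. Since $Q(-z)=Q(z)$, assume $s\ge0$. For $s=0$ we have $Q\le1+2m\le2m^2-1$. For $s\ge1$, the best choice is $u'=-1$, $v'=1$. With this choice and the odd integer $t=s-m$,
\begin{equation}\label{Qt}
Q=2m^2-2t^2+uv+(u-v)t.
\end{equation}
This is at most $2m^2-2t^2+2|t|-1\le2m^2-1$.

Let $\bar z$ be the point with all $b_i=1$, $u=u'=-1$ and $v=v'=1$. By Eq.~\eqref{Qt}, $Q(\bar z)=2m^2-5$. Flipping any one of $b_1,\dots,b_C,u,v$ gives a point with $Q=2m^2-1$. Let $\nu$ be the normalized signed measure with weight $1/(C+1)$ on each of these $C+2$ points and weight $-1/(C+1)$ on $\bar z$. Then
\[
\sum_z\nu(z)Q(z)=2m^2-1+\frac4{C+1}>\max Q.
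\]
Any set of at most $C+1$ variables omits one of the $C+2$ flipped variables. In the marginal of $\nu$ on that set, the corresponding point cancels the negative weight of $\bar z$. All these marginals are therefore probability distributions.

To obtain a game, write $Q=q_0+\sum_{j<k}q_{jk}z_jz_k$ and $w=\sum_{j<k}|q_{jk}|$. Bob's settings are the variables. Alice's settings are the pairs $j<k$ with $q_{jk}\ne0$. Such a pair has the two constraints $a=z_j$ and $a=\mathrm{sgn}(q_{jk})z_k$, each with probability $|q_{jk}|/2w$.

Given Bob's answers $z$, it is optimal for Alice to answer $z_j$, and the loss is $[w+q_0-Q(z)]/4w$. With $C$ Bobs, let all parties answer from the marginal of $\nu$ on the variables they need, Alice again giving $z_j$. At most $C+1$ variables are involved, so this is a no-signaling box. Its loss is
\[
\eps=\frac{w+q_0-\sum_z\nu(z)Q(z)}{4w}<1-R_L.
\]

Removing $b_1,\dots,b_C$ leaves a forest, so the contradiction number is at most $C$. It cannot be smaller, since Proposition~\ref{xor} would then exclude this box.
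\end{proof}

\end{document}
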